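\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal W}
\renewcommand{\L}{\mathcal L}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\vtet}{v_{\rm tet}}
\newcommand{\toF}{\overset{F}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Determinant density and closed walks]{Determinant density and closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar and Kofman showed that if alternating links F{\o}lner converge almost everywhere to a biperiodic alternating link, then the limit of their determinant densities is given by the Mahler measure of a toroidal dimer polynomial. We give a short proof that needs only the spanning tree formula for the determinant, the matrix-tree theorem, and the power series of the logarithm.
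\end{abstract}

\maketitle

\section{Introduction}

The determinant of an alternating link counts spanning trees. If $K$ is a connected alternating diagram with Tait graphs $G_K$ and $G_K^*$, and $\tau$ denotes the number of spanning trees, then by \cite{crowell},
\begin{equation}\label{eq:crowell}
\det(K)=\tau(G_K)=\tau(G_K^*).
\end{equation}
The \emph{determinant density} $2\pi\log\det(K)/c(K)$ measures the growth of this count against the number of crossings $c(K)$.

Champanerkar, Kofman and Purcell found its limit for diagrams that approach the infinite square weave $\W$ in the sense of Definition~\ref{def:folner} below. The answer is the volume $\voct$ of the regular ideal octahedron.

\begin{theorem}\cite{ckp}
If $K_n\toF\W$, where the $K_n$ are hyperbolic alternating diagrams without cycles of tangles, then $\vol(K_n)/c(K_n)$ and $2\pi\log\det(K_n)/c(K_n)$ both tend to $\voct$.
\end{theorem}

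Champanerkar and Kofman \cite{ck} then found the limit of determinant densities for every biperiodic alternating link, as a Mahler measure. Their argument passes through Lyons' limit theorem for spanning tree entropy \cite{lyons}, the generalized Temperley bijection \cite{bp,kpw}, a comparison of planar with toroidal graphs, and the formula of Kenyon, Okounkov and Sheffield for dimer entropy \cite{kos}. In this paper, we prove their theorem, stated below as Theorem~\ref{thm:main}, without any of these.

The main idea is to discard the faces of $K_n$ that are not shared with the biperiodic link \emph{before} doing any analysis. A count of forests shows that this changes $\log\det(K_n)$ by only $o(c(K_n))$. What remains is a principal minor of one fixed periodic Laplacian. Its logarithm is given by a sum over closed walks with nonnegative terms, and the same sum gives the Mahler measure, so dominated convergence finishes the proof. The closed walk series is the one used by Lyons \cite{lyons}, who applies it to the whole finite graph and needs a uniform decay estimate for return probabilities to exchange the limit with the sum. Taking the steps in our order removes the need for that estimate. The other ingredients also have precedents, which we indicate where they are used.

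Section~\ref{sec:definitions} contains the definitions and the statement of the theorem. Section~\ref{sec:dimer} relates the dimer polynomial to the Laplacian, and Section~\ref{sec:examples} illustrates this with two examples. The proof is completed in Section~\ref{sec:proof}.

\section{Definitions and main result}\label{sec:definitions}

\subsection{F{\o}lner convergence of link diagrams}

We write $G(K)$ for the $4$--valent projection graph of a diagram $K$, and $|G|$ for the number of vertices of a graph $G$, so that $c(K)=|G(K)|$. Each crossing has four \emph{corners}, and each corner belongs to a face. All diagrams are connected, as they must be for $\log\det(K)$ to be defined. Thus a finite diagram on $S^2$ has $c(K)+2$ faces.

A \emph{biperiodic alternating link} $\L$ is given by an alternating diagram in the plane that is invariant under a lattice $\Lambda\cong\Z^2$ of translations. Its quotient $L=\L/\Lambda$ is a finite diagram on the torus whose faces are disks. By Euler's formula, $L$ has as many faces as crossings. We fix a set $F$ of faces and a set $X$ of crossings of $\L$, each containing one member of every $\Lambda$--orbit. Then $|F|=|X|=c(L)$.

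For a subgraph $G_n\subset G(\L)$, let $\partial G_n$ be the set of its vertices that meet an edge of $G(\L)$ not in $G_n$.

\begin{define}\cite{ck,ckp}\label{def:folner}
Alternating diagrams $K_n$ \emph{F{\o}lner converge almost everywhere} to $\L$, written $K_n\toF\L$, if $G(K_n)$ and $G(\L)$ have a common plane subgraph $G_n$ such that
\begin{enumerate}
\item[($i$)] $|\partial G_n|/|G_n|\to0$,
\item[($ii$)] $|G_n|/c(K_n)\to1$,
\item[($iii$)] the $G_n$ are connected and nested, they exhaust $G(\L)$, and $G_n$ lies in an $n\times n$ block of fundamental domains.
\end{enumerate}
\end{define}

This makes explicit two conventions of \cite{ck}. First, the two inclusions of $G_n$ give the same cyclic order of edges at each vertex, so that faces can be compared. Second, $\partial G_n$ is described there as the set of vertices with a neighbor outside $G_n$, which is the same set for induced subgraphs. Omitted edges do have to be counted: otherwise a path spiralling through the square grid would make the $(2,N)$--torus links converge to $\W$. Our proof does not use condition ($iii$).

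\subsection{Mahler measure}

The Mahler measure of a Laurent polynomial $p(z,w)$ is the average of $\log|p|$ over the unit torus:
$$ m(p)=\int_0^1\!\!\int_0^1\log|p(e^{2\pi is},e^{2\pi it})|\,ds\,dt. $$

\subsection{Main result}

Each of the Tait graphs $G_\L$ and $G_\L^*$ has a vertex for every face of one checkerboard color, and an edge through every crossing. Overlaying them gives a bipartite graph $G_\L^b$. Its black vertices are the faces of $\L$, its white vertices are the crossings, and it has one edge for each corner. The characteristic polynomial of the dimer model on $G^b_\L$ is recalled in Section~\ref{sec:dimer}.

\begin{theorem}\cite{ck}\label{thm:main}
Let $\L$ be a biperiodic alternating link with quotient $L$, and let $p(z,w)$ be the characteristic polynomial of the toroidal dimer model on $G_\L^b$. If $K_n\toF\L$, then
$$ \lim_{n\to\infty}\frac{\log\det(K_n)}{c(K_n)}=\frac{m(p)}{c(L)}. $$
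\end{theorem}

For links built on fundamental domains of sublattices of $\Lambda$, Silver and Williams \cite{sw} independently expressed such a limit by the Mahler measure of the Laplacian polynomial.

\section{Toroidal dimer model}\label{sec:dimer}

\subsection*{The characteristic polynomial}

Each face of $G^b_\L$ is a quadrilateral around an edge of $G(\L)$. A \emph{Kasteleyn weighting} is a $\Lambda$--invariant choice of signs on the edges of $G^b_\L$ whose product around every quadrilateral is $-1$. Give each edge of $G^b_\L/\Lambda$ the weight $\pm z^iw^j$, where $\pm$ is its sign, and $i,j$ are its intersection numbers with two curves that form a homology basis of the torus. Edges are oriented from black to white. The \emph{characteristic polynomial} $p(z,w)$ is the determinant of the resulting black-by-white adjacency matrix.

The number $m(p)$ does not depend on these choices. Indeed, two Kasteleyn weightings differ by a $\{\pm1\}$--valued cocycle, and the exponents $i,j$ are cocycles representing a basis of $H^1(T^2;\Z)$. Altering these data by coboundaries multiplies rows and columns by signed monomials. Altering their classes replaces $(z,w)$ by $(\pm z,\pm w)$ or makes an invertible monomial substitution. All of these operations preserve $m(p)$.

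We may therefore compute $p$ as follows. Let $\kappa$ be the infinite signed adjacency matrix of $G^b_\L$, with rows indexed by faces and columns by crossings. For a $\Lambda$--invariant matrix $M$ of this kind, with finitely many nonzero entries in each row, define the finite matrix
$$ M(z,w)_{ab}=\sum_{(i,j)\in\Lambda}M_{a,\,b+(i,j)}\,z^iw^j, $$
where $a$ and $b$ run over $F$ or $X$ as appropriate. Then $p(z,w)=\det\kappa(z,w)$. The map $M\mapsto M(z,w)$ respects products, and for $|z|=|w|=1$ it takes transposes to adjoints.

\subsection*{The Laplacian}

We use both Tait graphs at once. For a finite diagram $K$, let $\Delta_K$ be the Laplacian of the disjoint union $G_K\sqcup G_K^*$, and let $\Delta$ be the corresponding matrix for $\L$. Regarding faces as basis vectors, both matrices are given by
\begin{equation}\label{eq:laplacian}
f\ \longmapsto\ \sum_{\text{corners $\alpha$ of $f$}}(f-f_\alpha),
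\end{equation}
where $f_\alpha$ is the face at the corner opposite to $\alpha$.

At each crossing of $\L$, give the sign $+$ to the two corners on one side of the overstrand and the sign $-$ to the other two, doing so $\Lambda$--invariantly. These are the signs in the Dehn coloring relation; see \cite{cdr} for a related weighting. The factorization below is known in dimer theory \cite[Section~6]{kenyon}, \cite[Lemma~5.5]{gk}, and we include a proof in terms of the link diagram.

\begin{prop}\label{prop:factor}
These signs are a Kasteleyn weighting, and $\kappa\kappa^T=\Delta$. Hence, for $|z|=|w|=1$, the matrix $\Delta(z,w)$ is positive semidefinite and
$$ \det\Delta(z,w)=|p(z,w)|^2. $$
\end{prop}

\begin{proof}
Two adjacent corners have opposite signs if the overstrand separates them, and equal signs if the understrand does. Since $\L$ is alternating, every edge of $G(\L)$ is an overstrand at one end and an understrand at the other. So the four signs around it have product $-1$.

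For a corner $\alpha$ of a face $f$, let $u_\alpha$ and $o_\alpha$ be the faces reached from $\alpha$ by stepping across the understrand and the overstrand, respectively. Then
$$ \kappa\kappa^Tf=\sum_{\text{corners $\alpha$ of $f$}}(f-f_\alpha+u_\alpha-o_\alpha). $$
Each side of $f$ contributes the face beyond it once as $u_\alpha$, at one end, and once as $o_\alpha$, at the other. These terms cancel, leaving \eqref{eq:laplacian}. Finally, $\kappa\kappa^T=\Delta$ gives $\Delta(z,w)=\kappa(z,w)\kappa(z,w)^*$.
\end{proof}

\section{Examples}\label{sec:examples}

Proposition~\ref{prop:factor} lets us recover the two examples of \cite{ck} without choosing any signs. In both, $|z|=|w|=1$, and the values of $m(p)$ are taken from \cite{ck,ckl}. This section is not used in the proof.

\subsection{Square weave}

Take the quotient of $\W$ with two crossings. Both Tait graphs are square grids, so $\Delta(z,w)$ is a $2\times2$ scalar matrix, and
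$$ |p(z,w)|=4-z-z^{-1}-w-w^{-1}. $$
Here $2\pi\,m(p)=2\voct$, so the determinant densities tend to $\voct$.

\subsection{Triaxial link}

Here $c(L)=3$, and the Tait graphs are the triangular and hexagonal lattices. The corresponding blocks of $\Delta(z,w)$ have determinants
$$ 6-z-z^{-1}-w-w^{-1}-zw^{-1}-z^{-1}w \qquad\text{and}\qquad 9-|1+z+w|^2. $$
These are equal, so each is $|p(z,w)|$. Now $2\pi\,m(p)=10\vtet$, where $\vtet$ is the volume of the regular ideal tetrahedron, so the determinant densities tend to $10\vtet/3$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose $K_n\toF\L$, and put $c_n=c(K_n)$. Let $S_n$ be the set of faces of $\L$ all of whose corners are at vertices of $G_n-\partial G_n$. For a finite nonempty set $A$ of faces of $\L$, let
$$ N_n(A)=\#\{\lambda\in\Lambda:\ A+\lambda\subset S_n\}. $$
We write $M[S]$ for the principal submatrix of $M$ indexed by $S$.

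\begin{lemma}\label{lemma:faces}
\begin{enumerate}
\item[(a)] The set $S_n$ is also a set of faces of $K_n$. It omits a face of each color, and $\Delta_{K_n}[S_n]=\Delta[S_n]$.
\item[(b)] For every $A$, we have $N_n(A)/c_n\to1/c(L)$. In particular, $|S_n|/c_n\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a vertex of $G_n-\partial G_n$, the two diagrams have the same four edges in the same cyclic order. So tracing the boundary of a face in $S_n$ gives the same corners in $K_n$ as in $\L$. Since $K_n$ is connected, these are all the corners of a face of $K_n$. By \eqref{eq:laplacian}, the two submatrices agree. As $G(\L)$ is infinite and connected, $\partial G_n$ contains a vertex. The faces of $K_n$ at that vertex include both colors, and none of them is in $S_n$.

(b) Choose a finite connected subgraph $Q\subset G(\L)$ that contains $X$ and all vertices of the faces in $A$. At most $|Q|\,|\partial G_n|$ translates of $Q$ meet $\partial G_n$. Every other translate is connected, so it either lies in $G_n-\partial G_n$ or is disjoint from $G_n$. Say $t_n$ translates lie in $G_n-\partial G_n$. The translates of $X$ partition the crossings of $\L$, so both $|G_n|/c(L)$ and $N_n(A)$ lie between $t_n$ and $t_n+|Q|\,|\partial G_n|$. Dividing by $c_n$ and using ($i$) and ($ii$) gives the first limit. The second follows from $|S_n|=\sum_{f\in F}N_n(\{f\})$.
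\end{proof}

\subsection*{Spanning trees and forests}

Kirchhoff's matrix-tree theorem says that if the row and column of one vertex are deleted from the Laplacian of a finite graph, then the determinant of what remains is the number of spanning trees (see \cite[Chapter~13]{gr}). We combine it with the familiar principle that changing few edges costs little entropy (compare \cite[Lemma~6.2]{bp}).

\begin{lemma}\label{lemma:forests}
Let $K$ be a connected alternating diagram with $c\geq1$ crossings, and let $S$ be a set of faces that omits a face of each color. Then $|S|\leq c$, $\det\Delta_K[S]$ is a positive integer, and
$$ \bigl|\,\log\det\Delta_K[S]-2\log\det(K)\,\bigr|\ \leq\ \log\binom{2c}{c-|S|}. $$
\end{lemma}

\begin{proof}
The graph $G_K\sqcup G_K^*$ has $c+2$ vertices, $2c$ edges and two components. In particular, $|S|\le c$. Let $\mathcal A$ be the set of its spanning forests that consist of a spanning tree of each component. These have $c$ edges, and $|\mathcal A|=\det(K)^2$ by \eqref{eq:crowell}. Let $\mathcal B$ be the set of its spanning forests in which every tree has exactly one vertex outside $S$. These have $|S|$ edges. They are the spanning trees of the graph obtained by merging all vertices outside $S$ into one, so $|\mathcal B|=\det\Delta_K[S]$.

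Every member of $\mathcal B$ is acyclic, so it extends to a member of $\mathcal A$. Conversely, every member of $\mathcal A$ contains a member of $\mathcal B$: root both trees outside $S$, and for each vertex in $S$ keep the edge that leads from it toward its root. Thus $\mathcal B$ is nonempty, and every member of either family comes from a member of the other by adding or deleting $c-|S|$ of the $2c$ edges. So each of $|\mathcal A|$ and $|\mathcal B|$ is at most $\binom{2c}{c-|S|}$ times the other.
\end{proof}

\subsection*{Closed walks}

The next proposition is a limit theorem of Szeg\H{o} type; see \cite{lt} for a general result of this kind. For Laplacians it has a direct proof, because the principal minor only involves the walks that stay in $S_n$. This monotonicity is standard for Dirichlet Laplacians (see, e.g., \cite{greenblatt}).

\begin{prop}\label{prop:walks}
$\displaystyle\lim_{n\to\infty}\frac{\log\det\Delta[S_n]}{c_n}=\frac{2\,m(p)}{c(L)}$.
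\end{prop}

\begin{proof}
Let $q$ be twice the largest number of corners of a face of $\L$, and let $P=I-\Delta/q$. By \eqref{eq:laplacian}, the entries of $P$ are nonnegative, and the absolute values in any row of $\Delta$ sum to at most $q$. By Proposition~\ref{prop:factor}, $\Delta[S_n]$ and $\Delta(z,w)$ are positive semidefinite for $|z|=|w|=1$. So $P[S_n]$ and $P(z,w)$ have their eigenvalues in $[0,1]$. For any matrix $B$ with such eigenvalues,
\begin{equation}\label{eq:log}
-\log\det(I-B)=\sum_{k\geq1}\frac{\tr B^k}{k},
\end{equation}
where the terms are nonnegative and both sides may be $+\infty$.

A \emph{closed walk} is a sequence of faces $\omega=(f_0,\dots,f_k)$ with $k\geq1$ and $f_k=f_0$. Give it the weight
$$ \mu(\omega)=\tfrac1k\,P_{f_0f_1}P_{f_1f_2}\cdots P_{f_{k-1}f_k}\ \geq\ 0. $$
Let $\Omega$ be the set of closed walks with $f_0\in F$, and write $N_n(\omega)=N_n(\{f_0,\dots,f_k\})$.

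First take $B=P[S_n]$. The right side of \eqref{eq:log} is the total weight of the closed walks in $S_n$. Each of these is a translate of a unique member of $\Omega$, so
\begin{equation}\label{eq:finite}
\frac{|S_n|\log q-\log\det\Delta[S_n]}{c_n}=\sum_{\omega\in\Omega}\mu(\omega)\,\frac{N_n(\omega)}{c_n}.
\end{equation}
Next take $B=P(z,w)$, and average over the unit torus. We may do so term by term, since the terms are nonnegative. The average of $\tr P(z,w)^k$ is its constant term $\sum_{f\in F}(P^k)_{ff}$, so Proposition~\ref{prop:factor} gives
\begin{equation}\label{eq:infinite}
c(L)\log q-2\,m(p)=\sum_{\omega\in\Omega}\mu(\omega).
\end{equation}

By Lemmas~\ref{lemma:faces} and~\ref{lemma:forests}, we have $N_n(\omega)\leq|S_n|\leq c_n$ and $\det\Delta[S_n]\geq1$. Thus \eqref{eq:finite} is at most $\log q$. Since $N_n(\omega)/c_n\to1/c(L)$ for each $\omega$, Fatou's lemma shows that $\sum_\omega\mu(\omega)$ is finite. This series dominates the one in \eqref{eq:finite}. By dominated convergence and \eqref{eq:infinite}, the right side of \eqref{eq:finite} therefore tends to $\log q-2\,m(p)/c(L)$. As $|S_n|/c_n\to1$, the proposition follows.
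\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lemma:faces}(b), $k_n=c_n-|S_n|$ is $o(c_n)$. The inequality $\binom Nk\leq(eN/k)^k$ then gives $\log\binom{2c_n}{k_n}=o(c_n)$. Hence
\begin{align*}
2\log\det(K_n)
&=\log\det\Delta_{K_n}[S_n]+o(c_n) &&\text{(Lemma~\ref{lemma:forests})}\\
&=\log\det\Delta[S_n]+o(c_n) &&\text{(Lemma~\ref{lemma:faces}(a))}\\
&=\frac{2\,m(p)}{c(L)}\,c_n+o(c_n) &&\text{(Proposition~\ref{prop:walks}).}
\end{align*}
Dividing by $2c_n$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp}
R.~Burton and R.~Pemantle, \emph{Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances}, Ann. Probab. \textbf{21} (1993), 1329--1371.

\bibitem{ck}
A.~Champanerkar and I.~Kofman, \emph{Determinant density and biperiodic alternating links}, arXiv:1604.03795, 2016.

\bibitem{ckl}
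A.~Champanerkar, I.~Kofman, and M.~Lal\'in, \emph{Mahler measure and the Vol-Det Conjecture}, J. London Math. Soc. \textbf{99} (2019), 872--900.

\bibitem{ckp}
A.~Champanerkar, I.~Kofman, and J.~S. Purcell, \emph{Geometrically and diagrammatically maximal knots}, J. London Math. Soc. \textbf{94} (2016), 883--908.

\bibitem{cdr}
M.~Cohen, O.~T. Dasbach, and H.~M. Russell, \emph{A twisted dimer model for knots}, Fund. Math. \textbf{225} (2014), 57--74.

\bibitem{crowell}
R.~H. Crowell, \emph{Nonalternating links}, Illinois J. Math. \textbf{3} (1959), 101--120.

\bibitem{gr}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in Mathematics, vol.~207, Springer, 2001.

\bibitem{gk}
A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813; arXiv:1107.5588.

\bibitem{greenblatt}
R.~L. Greenblatt, \emph{Discrete and zeta-regularized determinants of the Laplacian on polygonal domains with Dirichlet boundary conditions}, arXiv:2102.04837, 2021.

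\bibitem{kenyon}
R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. \textbf{150} (2002), 409--439.

\bibitem{kos}
R.~Kenyon, A.~Okounkov, and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. (2) \textbf{163} (2006), 1019--1056.

\bibitem{kpw}
R.~Kenyon, J.~Propp, and D.~Wilson, \emph{Trees and matchings}, Electron. J. Combin. \textbf{7} (2000), Research Paper 25.

\bibitem{lt}
H.~Li and A.~Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. \textbf{27} (2014), 239--292.

\bibitem{lyons}
R.~Lyons, \emph{Asymptotic enumeration of spanning trees}, Combin. Probab. Comput. \textbf{14} (2005), 491--522.

\bibitem{sw}
D.~S. Silver and S.~G. Williams, \emph{Spanning trees and Mahler measure}, arXiv:1602.02797, 2016.

\end{thebibliography}

\end{document}
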